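\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dt}{\mathrm{det}}
\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
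\newtheorem{lemma}[theorem]{Lemma}

\title[The determinant polynomial in size 4 and beyond]
{The boundary of the orbit of\\ the determinant polynomial in size 4 and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the boundary of the orbit of the $4\times4$ determinant has
exactly three irreducible components. In every size $n\geq5$, some component is
not an orbit closure, which answers a question of Bürgisser, Landsberg, Manivel
and Weyman. The number of components grows faster than any exponential in $n$,
and every irreducible variety defined over a number field is birational to the
space of orbits of some component.
\end{abstract}

\maketitle

\section*{Introduction}

Geometric complexity theory, initiated by Mulmuley and Sohoni (2001), approaches
lower bounds in algebraic complexity through the closure of the orbit of the
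determinant under linear substitutions. The components of the boundary of this
orbit have been listed only up to size~$3$. We list them in size~$4$, and we show
that the pattern seen in these small sizes breaks down from size~$5$ on.

Let $n\geq2$, let $W=\bC^{n\times n}$, and let $S=\bigoplus_d S_d$ be the ring
of polynomial functions on $W$. The determinant is an element $\dt_n$ of $S_n$.
For $P\in S_n$, we write $\Omega(P)$ for its orbit under $\GL(W)$, $\Ob(P)$ for
the Zariski closure of the orbit, and $\partial\Omega(P)=\Ob(P)\setminus\Omega(P)$
for the \emph{boundary}. These sets are cones, so one may equally work in
$\mathbb P(S_n)$.

Hüttenhain and Lairez (2016) proved that $\partial\Omega(\dt_3)$ has two
irreducible components, both of them orbit closures. Our first result settles
the next size.

\begin{theorem}\label{thm:four}
The irreducible components of $\partial\Omega(\dt_4)$ are the orbit closures of
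the following three quartics:
\begin{itemize}[leftmargin=4ex]
\item the determinant $P_1$ of the generic $4\times4$ matrix of trace zero;
\item the form
\[ P_2=\ell\sum_{1\leq i\leq j\leq3}y_{ij}x_ix_j
   -(p_1x_1+p_2x_2+p_3x_3)(q_1x_1+q_2x_2+q_3x_3) \]
in the sixteen variables $\ell,x_i,y_{ij},p_i,q_i$;
\item the form $P_3=\sum_m y_m\,m$ in the sixteen variables $x_i,y_m$, where $m$
runs over the twelve cubic monomials in $x_1,\dots,x_4$ that lie in the ideal
$(x_1,x_2)(x_3,x_4)$.
\end{itemize}
\end{theorem}

Three components were already known in this size, see Chen (2016,
Theorem~5.5.3), Hüttenhain (2017) and the discussion in Landsberg (2015, \S5).
What is new is that the list is complete.

For larger $n$, Landsberg, Manivel and Ressayre (2013) attached a component to
the skew-symmetric matrices of odd size. The best count we know of is due to
Sheshadri (2026), who constructs
$\lfloor(n-1)/2\rfloor+\lfloor n/3\rfloor+O(\log n)$ components. All of these are
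orbit closures, and Bürgisser, Landsberg, Manivel and Weyman (2011,
Question~7.2.1) asked whether every component is one. Call \emph{orbit space} of a
component $D$ any variety with function field $\bC(D)^{\GL(W)}$. By Rosenlicht's
theorem, its dimension is the codimension of a general orbit in $D$.

\begin{theorem}\label{thm:moduli}
The components of $\partial\Omega(\dt_n)$ are all orbit closures if and only if
$n\leq4$. For $n\geq5$, one of them has an orbit space of dimension at least
$\frac12n^2(n-5)+1$.
\end{theorem}

\begin{theorem}\label{thm:many}\leavevmode
\begin{enumerate}[(a),leftmargin=5ex]
\item For all large $n$, the boundary $\partial\Omega(\dt_n)$ has at least
$n^{n/1000}$ components.
\item Let $Y$ be an irreducible complex variety defined over $\Qbar$. For all
large $n$, it is an orbit space of some component of $\partial\Omega(\dt_n)$.
\end{enumerate}
\end{theorem}

The components are defined over $\Qbar$, so (b) describes exactly the birational
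types that occur. We do not obtain the full list of components for any $n\geq5$.
Theorem~\ref{thm:many} shows what a list valid for all $n$ would have to contain.

Theorem~\ref{thm:four} is proved in \S\ref{sec:constr} and \S\ref{sec:only3},
Theorem~\ref{thm:moduli} in \S\ref{sec:moduli}, and Theorem~\ref{thm:many} in
\S\ref{sec:many}. No computer calculation is used.

\section{Construction of three components of the boundary}\label{sec:constr}

We begin with arbitrary $n$. Let $V=S_1$, and view $E=\End(W)$ as the space of
$n\times n$ matrices with entries in $V$. For $M\in E$, the determinant
$\det M\in S_n$, the adjugate $\adj M$ and the rank are those of $M$ as a matrix
over $S$. Thus $\Ob(\dt_n)$ is the closure of the image of $\det:E\to S_n$. We call
$M$ \emph{singular} if $\det M=0$. The group $G=\GL_n\times\GL_n\times\GL(W)$ acts
on $E$ by row operations, column operations and changes of variables, and
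matrices in the same orbit are called \emph{equivalent}. We write $Z(u)\subset W$
for the zero set of a vector $u$ of polynomials.

The image of the differential of $\det$ at $M$ is
\[ T_M=\{\Tr(\adj(M)N)\mid N\in E\}\subset S_n. \]
If $M$ is singular, then $\Tr(\adj(M)N)=\lim_{t\to0}t^{-1}\det(M+tN)$, so
$T_M\subset\Ob(\dt_n)$. For an irreducible $G$-stable variety $\cB$ of singular
matrices, let $D(\cB)$ be the closure of $\bigcup_{M\in\cB}T_M$. It is an
irreducible $\GL(W)$-stable subvariety of $\Ob(\dt_n)$.

\begin{lemma}\label{lem:exact}
Let $M$ be singular with $\adj M=uv^T$, where $u$ and $v$ are vectors of forms of
positive degrees $a$ and $b$. If $\codim Z(u)\geq3$ and $\codim Z(v)\geq2$, then
\begin{equation}\label{eq:res}
0\to S(-n)\xrightarrow{\ u\ }S(-b-1)^n\xrightarrow{\ M\ }S(-b)^n
\xrightarrow{\ v^T\ }S
\end{equation}
is exact. In particular, if $N\in E$ and $\Tr(\adj(M)N)=0$, then $Nu+Mu'=0$ for
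some vector $u'$ of forms of degree $a$.
\end{lemma}

\begin{proof}
This is a complex because $M\adj M=(\adj M)M=0$. The maps have ranks $1,n-1,1$,
and their ideals of minors of these sizes have codimensions at least $3,2,1$.
These are the conditions of the exactness criterion of Buchsbaum and Eisenbud
(1973). The last claim follows from $\Tr(\adj(M)N)=v^TNu$.
\end{proof}

The following singular matrices are due to Paré, see Fillmore, Laurie and Radjavi
(1985) and Draisma (2006). For $x\in V^n$ and a tuple
$\omega=(\omega_1,\dots,\omega_n)$ of constant skew-symmetric matrices, let
$K(x,\omega)\in E$ have rows $x^T\omega_1,\dots,x^T\omega_n$. When the entries of
$x$ are linearly independent, these are exactly the $M\in E$ with $Mx=0$. Let
$\cK_n$ be the closure of the set of all $K(x,\omega)$. It is irreducible and
$G$-stable. Let $C_\omega\subset\Gr(2,n)$ be the set of planes on which all the
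$\omega_i$ vanish. It is a section of the Grassmannian by $n$ hyperplanes, so it
has dimension $n-4$ for general $\omega$ when $n\geq4$.

\begin{lemma}\label{lem:pare}
For $n\geq4$ we have $\dim\cK_n=n^3+n\binom n2-1$. Let $M=K(x,\omega)$, where $x$
has independent entries and $\dim C_\omega=n-4$. Then $\adj M=xv^T$ with
$\codim Z(v)\geq2$, and $\dim T_M\geq n^4-\dim\cK_n$.
\end{lemma}

\begin{proof}
If $x(w)\neq0$, the kernel of $M(w)$ is spanned by $x(w)$ unless $x(w)$ lies in a
plane of $C_\omega$. These planes cover a subset of $\bC^n$ of codimension at
least $2$. Since the entries of $x$ are coprime, we get $\adj M=xv^T$ with $v$
polynomial and $\codim Z(v)\geq2$. Moreover, $M$ determines $x$ up to a scalar, and
$(M,x)$ determines $\omega$. This gives $\dim\cK_n$.

The pairs $(N,x')\in E\times V^n$ with $Nx+Mx'=0$ form a space of dimension at most
$n^3+n\binom n2$, which contains $(0,x)$. By Lemma~\ref{lem:exact}, its projection
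to $E$ contains the kernel of $N\mapsto\Tr(\adj(M)N)$. So this kernel has
dimension at most $\dim\cK_n$.
\end{proof}

From here to the end of \S\ref{sec:only3}, we take $n=4$. Then $\cK_4$ has
codimension $256-87=169$ in $E$. Fix independent linear forms $x_1,x_2,x_3$ and put
\[ \mathbf x=\begin{pmatrix}x_1\\x_2\\x_3\end{pmatrix},\qquad
\Theta=\begin{pmatrix}0&-x_3&x_2\\x_3&0&-x_1\\-x_2&x_1&0\end{pmatrix},
\qquad\text{so that}\quad\adj\Theta=\mathbf x\mathbf x^T. \]
For $\mu\in\bC$, $N\in V^{3\times3}$, $p,q\in V^3$ and $\ell\in V$, define
\begin{equation}\label{eq:F}
\begin{split}
F(\mu,N,p,q,\ell)&=\frac1\mu\det
\begin{pmatrix}\Theta+\mu N&p\\ \mu q^T&\ell\end{pmatrix}\\
&=\frac\ell\mu\det(\Theta+\mu N)-q^T\adj(\Theta+\mu N)\,p.
\end{split}
\end{equation}
This is a polynomial map $\bC\times E\to S_4$, and
\begin{equation}\label{eq:F0}
F(0,N,p,q,\ell)=\ell\,\mathbf x^TN\mathbf x-(\mathbf x^Tp)(\mathbf x^Tq).
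\end{equation}

\begin{lemma}\label{lem:three}
The forms $P_1,P_2,P_3$ lie in $\Ob(\dt_4)$. Moreover, $\Ob(P_1)$ contains
$\det M$ for all $M\in E\setminus\GL(W)$, $\Ob(P_2)$ contains all the
forms~\eqref{eq:F0}, and $\Ob(P_3)=D(\cK_4)$.
\end{lemma}

\begin{proof}
The form $P_1$ is a determinant. A general point $M$ of the irreducible variety
$E\setminus\GL(W)$ maps $W$ onto a hyperplane $\{w\mid\Tr(gw)=0\}$ with $g$
invertible. Then $gM$ maps $W$ onto the traceless matrices, so
$\det M\in\Omega(P_1)$.

The forms~\eqref{eq:F0} are limits of determinants. One of them is $P_2$, and all
of them are obtained from $P_2$ by linear substitution.

For general $\omega$, the annihilator of the $\omega_i$ in $\Lambda^2\bC^4$ is
spanned by $e_1\wedge e_2$ and $e_3\wedge e_4$ in a suitable basis. So a general
point of $\cK_4$ is equivalent to
\[ M=\begin{pmatrix}x_3&0&-x_1&0\\x_4&0&0&-x_1\\0&x_3&-x_2&0\\0&x_4&0&-x_2
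\end{pmatrix}, \]
for which $v^T$ is a nonzero scalar multiple of $(x_2x_4,-x_2x_3,-x_1x_4,x_1x_3)$.
Hence $T_M$ consists of the sums $\sum_mz_mm$ with $z_m\in V$ and $m$ as in the
definition of $P_3$. Thus $P_3\in T_M\subset\Ob(P_3)$.
\end{proof}

\begin{lemma}\label{lem:distinct}
The three varieties $\Ob(P_i)$ lie in $\partial\Omega(\dt_4)$, and none of them
contains another.
\end{lemma}

\begin{proof}
Consider the following closed and $\GL(W)$-invariant conditions on a quartic:
\begin{enumerate}[(C1)]
\item its partial derivatives are linearly dependent;
\item it has multiplicity at least $2$ along a linear subspace of codimension $3$;
\item it has multiplicity at least $3$ along a linear subspace of codimension $4$.
\end{enumerate}
Clearly $P_i$ satisfies (C$i$). It suffices to show that it satisfies neither of
the other two, and that $\dt_4$ satisfies none.

Condition (C1) fails for $\dt_4$, $P_2$ and $P_3$, since in each case the sixteen
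partial derivatives are nonzero and no two share a monomial.

The singular points of $\dt_4$ are the matrices of rank at most $2$, and its
triple points are those of rank at most $1$. These loci are irreducible, of
codimensions $4$ and $9$. The restriction of $\dt_4$ to the traceless matrices has
the same singular and triple points there. Indeed, if a non-invertible matrix has
a scalar adjugate, this adjugate is zero; and at a matrix of rank $2$, the leading
term of $\dt_4$ is a quadric of rank $4$, which vanishes on no hyperplane. So (C2)
and (C3) fail for $\dt_4$ and $P_1$.

The second derivatives of $P_2$ include $x_1^2,x_2^2,x_3^2$ and
$2(\ell y_{11}-p_1q_1)$. Their zero set is irreducible, nonlinear and of
codimension $4$, so (C3) fails for $P_2$.

At a singular point of $P_3$ we have $x_1=x_2=0$ or $x_3=x_4=0$. On the first
subspace, $\partial P_3/\partial x_1$ is an irreducible cubic
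$yx_3^2+y'x_3x_4+y''x_4^2$, and the second subspace is symmetric. So (C2) fails
for $P_3$.
\end{proof}

\section{There are only three components}\label{sec:only3}

As in Hüttenhain and Lairez (2016), we first discard the unstable matrices. In
size~$3$, the singular matrices that remain form one smooth orbit. In size~$4$
they form several families which meet, and we study them with formal arcs.

An \emph{arc for} $P\neq0$ is an $M(t)\in E[[t]]$ such that the lowest nonzero
coefficient of $\det M(t)$ is $P$. A matrix in $E$ is \emph{semistable} if no
equivalent matrix has an $r\times c$ block of zeros with $r+c>4$.

\begin{lemma}\label{lem:arc}
Every nonzero $P\in\Ob(\dt_4)$ has an arc with $M(0)$ semistable.
\end{lemma}

\begin{proof}
There is a curve in $E$ whose image under $\det$ has $P$ in its closure. Expanding
at a suitable point of its smooth completion and clearing denominators gives an
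arc for $P$. Choose an arc for which $\det M(t)$ has least order. Suppose that,
after constant operations of determinant $1$, the matrix $M(0)$ has an $r\times c$
zero block with $r+c>4$. Multiply the other $4-c$ columns by $t$, then divide the
$r$ rows by $t$. The result is an arc for $P$ of smaller order, a contradiction.
\end{proof}

The next lemma is a form of the classification of singular $4\times4$ matrices
(Atkinson 1983; Eisenbud and Harris 1988). We include a short proof.

\begin{lemma}\label{lem:class}
Up to equivalence and transposition, a singular semistable $M$ is either
\begin{enumerate}[(a)]
\item $K(x,\omega)$, where $x$ has independent entries and $C_\omega$ is finite; or
\item $\left(\begin{smallmatrix}\Theta&*\\0&\ell_0\end{smallmatrix}\right)$, with
$\ell_0\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the rank of $M$. We may assume $M(w)=\diag(I_r,0)$ for some $w$, and we
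divide $M$ into blocks $M_{ij}$ accordingly. As $M+\lambda M(w)$ has rank $r$ for
all $\lambda$, we have $M_{22}=M_{21}(M_{11}+\lambda I_r)^{-1}M_{12}$. Expanding at
$\lambda=\infty$ gives $M_{22}=0$ and $M_{21}M_{12}=0$. So $r\geq2$ by
semistability. A matrix of rank one over $S$ is a column times a row. If $r=2$,
then one of $M_{12},M_{21}$ has rank at most one, so constant operations give it a
zero row or column. Together with $M_{22}=0$, this contradicts semistability.

Hence $r=3$ and $\adj M=uv^T$ with $\deg u+\deg v=3$. After transposition,
$\deg u\leq1$. We have $Mu=0$, so a constant $u$ would give a zero column. We may
thus assume $u=(x_1,\dots,x_k,0,\dots,0)^T$ with independent $x_j$. The first $k$
entries of row $i$ are $(x_1,\dots,x_k)\,\omega_i$ with $\omega_i$
skew-symmetric. If the $\omega_i$ span a space of dimension $d$, row operations
create a $(4-d)\times k$ zero block. So $k\leq d\leq\binom k2$, which leaves
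$k=d=3$ and $k=d=4$. The first case is (b).

In the second case, $C_\omega$ is the intersection of the quadric
$\Gr(2,4)\subset\mathbb P^5$ with a line. If it is finite, we are in case (a).
Otherwise the line is spanned by $e_1\wedge e_4$ and $e_2\wedge e_4$ in a suitable
basis. Then $M$ is equivalent to
$\left(\begin{smallmatrix}\Theta&0\\ *&x_3\end{smallmatrix}\right)$, and its
transpose is equivalent to a matrix of type (b).
\end{proof}

\begin{lemma}\label{lem:first}
Let $f$ be a polynomial map between vector spaces which vanishes on an irreducible
subvariety $\cZ$. Let $\xi\in\cZ$ be a point where $df_\xi$ has rank at least
$\codim\cZ$. If $\gamma(t)$ is a formal arc with $\gamma(0)=\xi$ and
$f(\gamma(t))\neq0$, then the lowest nonzero coefficient of $f(\gamma(t))$ lies in
the image of $df_\xi$.
\end{lemma}

\begin{proof}
Choose linear coordinates on the target so that $df_1,\dots,df_r$ are independent
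at $\xi$ and the other $df_j$ vanish at $\xi$. Near $\xi$, the equations
$f_1=\dots=f_r=0$ define a smooth scheme of codimension $r$ containing $\cZ$, hence
equal to $\cZ$. So for $j>r$ we have $f_j=\sum_{i\leq r}g_{ji}f_i$ in the local
ring at $\xi$, and differentiating shows $g_{ji}(\xi)=0$. Therefore
$f_j(\gamma(t))$ has higher order than $f(\gamma(t))$.
\end{proof}

\begin{lemma}\label{lem:block}
If $P$ has an arc with $M(0)$ of type (b), then $P\in\Ob(P_2)\cup\Ob(P_3)$.
\end{lemma}

\begin{proof}
Replace $t$ by $t^2$, multiply the last column by $t$ and divide the last row by
$t$. Now $M(0)=\diag(\Theta,\ell_0)$. Let $X=\langle x_1,x_2,x_3\rangle$ and choose
a complement $X'$ in $V$. A change of basis of $X$ alters $\Theta$ only by row and
column operations. So we may assume that $\ell_0\notin X$ or $\ell_0=x_1$.

\emph{Step 1: a normal form for the arc.}
Products of subspaces of $S$ denote spans of products. Choose a space $\cN$ of
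symmetric matrices in $V^{3\times3}$, containing all those with entries in $X'$,
which $N\mapsto\mathbf x^TN\mathbf x$ maps isomorphically onto $X\cdot X\cdot V$.
Choose $\cU\subset V^3$ such that $p\mapsto\mathbf x^Tp$ induces an isomorphism
$\cU\to XV/\ell_0X$. When $\ell_0=x_1$ we take
\[ \cU=(X')^{\oplus3}\oplus\{Q\mathbf x\mid Q\text{ constant symmetric with zero
first row}\}. \]
Let $\Sigma$ be the affine space of matrices
\begin{equation}\label{eq:slice}
\begin{pmatrix}\Theta+N&p\\q^T&\ell\end{pmatrix},\qquad
N\in\cN,\quad p,q\in\cU,\quad\ell\in V.
\end{equation}
We claim that $G\times\Sigma\to E$ is a submersion at $(1,M(0))$. We must obtain
from the action of $G$ the directions $p$ and $q$ with
$\mathbf x^Tp,\mathbf x^Tq\in\ell_0X$, and the directions $N$ with
$\mathbf x^TN\mathbf x=0$, up to a change of the entry $\ell$.

If $\mathbf x^Tp\in\ell_0X$, then $p=\ell_0c+\Theta c'$ with constant vectors $c,c'$,
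and this comes from row and column operations. The same holds for $q$. If
$\mathbf x^TN\mathbf x=0$, the symmetric part of $N$ has entries in $X$. The
symmetric solutions therefore form a space of dimension $18-10=8$. It is filled by
the symmetric parts of the matrices $g\Theta$ with $g$ constant, because
$\Theta\mathbf x=0$ and $g\Theta$ is skew-symmetric only for scalar $g$. Finally,
any skew-symmetric $N$ is obtained by moving $\mathbf x$. This proves the claim.

The arc thus lifts to $G\times\Sigma$. Acting by an element of $G(\bC[[t]])$ equal
to $1$ at $t=0$ does not change $P$. So we may assume that $M(t)$ has the
form~\eqref{eq:slice}, where $N,p,q$ vanish at $t=0$ and $\ell(0)=\ell_0$.

\emph{Step 2: the leading term.}
Let $e\geq1$ be the smaller of the orders of $N$ and $pq^T$. It is finite because
$\det M(t)\neq0$. Write $N=t^e\hat N$ and $pq^T=t^e\hat p\hat q^T$ with
$\hat p,\hat q\in\cU[[t]]$. By~\eqref{eq:F},
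\[ \det M(t)=t^eF(\gamma(t)),\qquad\gamma(t)=(t^e,\hat N,\hat p,\hat q,\ell). \]
Let $\xi=\gamma(0)=(0,N_0,p_0,q_0,\ell_0)$. If $F(\xi)\neq0$, then $P=F(\xi)$ lies in
$\Ob(P_2)$ by Lemma~\ref{lem:three}. Assume from now on that $F(\xi)=0$, that is,
\begin{equation}\label{eq:cancel}
\ell_0\,\mathbf x^TN_0\mathbf x=(\mathbf x^Tp_0)(\mathbf x^Tq_0).
\end{equation}
Both sides are nonzero, by the choice of $e$, $\cN$ and $\cU$. So $\ell_0$ divides
one factor on the right. Since $\Theta-N=-(\Theta+N)^T$, replacing $(N,p,q)$ by
$(-N,-q,p)$ only changes the sign of the determinant of~\eqref{eq:slice}. We may
therefore assume $\mathbf x^Tp_0=\ell_0y$ with $y\in V$.

The choice of $\cU$ gives $y\notin X$. As $\ell_0y$ lies in the prime ideal $(X)$,
we get $\ell_0\in X$, so $\ell_0=x_1$. The explicit form of $\cU$ now gives
$y\in X'$ and $p_0=(y,0,0)^T$. By~\eqref{eq:cancel}, $y\,\mathbf x^Tq_0$ lies in
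$(X)^2$. Hence $q_0=Q\mathbf x$, with $Q\neq0$ as in the definition of $\cU$, and
then $N_0=yQ$.

\emph{Step 3: the remaining case leads to $P_3$.}
Let $\cZ\subset\bC\times E$ be the closure of the set of $(\mu,N,p,q,\ell)$ with
$\mu\neq0$ for which the transpose of the $4\times4$ matrix in~\eqref{eq:F} lies in
$\cK_4$. It is irreducible of codimension $169$, and $F$ vanishes on it. It
contains $\xi$, because for all $\mu$
\[ \begin{pmatrix}\mathbf x^T&-y\end{pmatrix}
\begin{pmatrix}\Theta+\mu yQ&p_0\\ \mu\,\mathbf x^TQ&x_1\end{pmatrix}=0. \]
Let $h=\mathbf x^TQ\mathbf x$, a nonzero quadric in $x_2,x_3$. Varying $\ell,N,p,q$
in~\eqref{eq:F0} shows that the image of $dF_\xi$ contains the quartics of the
ideal
\[ (yh)+x_1(X)^2+h(X)+x_1y(X)=(x_1^2,x_1x_2,x_1x_3,h)\cdot(x_1,x_2,x_3,y). \]
In degree $d\geq1$, the quotient of $\bC[x_1,x_2,x_3,y]$ by
$(x_1^2,x_1x_2,x_1x_3,h)$ is the direct sum of $\bC x_1y^{d-1}$ and
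$(\bC[x_2,x_3,y]/(h))_d$. It has dimension $2d+2$. So in these four variables the
ideal $(x_1^2,x_1x_2,x_1x_3,h)$ contains $20-8=12$ independent cubics and $35-10=25$
independent quartics. There are twelve other variables, so $dF_\xi$ has rank at
least $12\cdot12+25=169$.

By Lemma~\ref{lem:first}, $P=dF_\xi(\eta)$ for some vector $\eta$. Let
$\xi'\in\cZ$ have $\mu\neq0$, and let $M'$ be the corresponding matrix
in~\eqref{eq:F}. Then $dF_{\xi'}(\eta)\in T_{M'}=T_{M'^T}\subset D(\cK_4)$. Letting
$\xi'$ tend to $\xi$ gives $P\in D(\cK_4)=\Ob(P_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:distinct}, it suffices to show that each nonzero
$P\in\partial\Omega(\dt_4)$ lies in some $\Ob(P_i)$. Take an arc for $P$ with $M(0)$
semistable. If $\det M(0)\neq0$, then $P=\det M(0)$ and $M(0)\notin\GL(W)$, so
$P\in\Ob(P_1)$. Otherwise, we may act by $G$ and transpose so that $M(0)$ is as in
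Lemma~\ref{lem:class}. In case (a), Lemma~\ref{lem:pare} lets us apply
Lemma~\ref{lem:first} to $f=\det$ and $\cZ=\cK_4$, so
$P\in T_{M(0)}\subset\Ob(P_3)$. Case (b) is Lemma~\ref{lem:block}.
\end{proof}

\section{Construction of components with moduli}\label{sec:moduli}

We return to arbitrary $n$ and give a condition under which $D(\cB)$ is a component
of the boundary. The point is to recover the singular matrix from the limit form,
by means of the divisor class group of its hypersurface. Sheshadri (2026) also
uses class groups of limit forms, in order to bound their determinantal complexity.

Call $M\in E$ \emph{good} if it is singular and $\adj M=uv^T$, where $u$ and $v$
are vectors of forms of positive degrees such that
\begin{itemize}[leftmargin=4ex]
\item $Z(u)$ has codimension at least $4$;
\item outside a closed subset of $W$ of codimension at least $3$, the entries of
$v$ define a nonempty, reduced and irreducible scheme of codimension $2$.
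\end{itemize}
Let $L=M(W)\subset W$. A \emph{good pair} $(M,N)$ consists of a good $M$ and an
$N\in E$ such that $w\mapsto(M(w),N(w)\bmod L)$ is an isomorphism
$W\to L\oplus W/L$. This holds for general $N$. The \emph{form of the pair} is
$P=\Tr(\adj(M)N)$. In the coordinates $(\xi,\eta)\in L\oplus W/L$ it reads
\begin{equation}\label{eq:PL}
P=\Tr(\adj(\xi)\,\eta),
\end{equation}
which is well defined because $\dt_n$ vanishes on $L$. In particular $\Omega(P)$
depends only on the equivalence class of $M$.

\begin{lemma}\label{lem:torelli}
If two good pairs $(M,N)$ and $(M',N')$ have the same form $P$, then $M'=gMh$ for
some $g,h\in\GL_n$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by the entries of $v$, and let $b=\deg v$, so that
$b+1<n$. By~\eqref{eq:res}, the projective dimension of $S/J$ is at most $3$, and
it is at most $2$ outside $Z(u)$. Since $\codim Z(u)\geq4$, the
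Auslander--Buchsbaum formula shows that all associated primes of $J$ have
codimension $2$. As $M$ is good, $J$ is therefore prime.

Let $H=Z(P)$ and $H^\circ=H\setminus(Z(u)\cup Z(v))$, a dense open subset of $H$.
By~\eqref{eq:PL}, $dP$ vanishes nowhere on $H^\circ$, and $H^\circ$ is a vector
bundle over $L^\circ=\{\xi\in L\mid\adj\xi\neq0\}$. So $P$ is irreducible. At a
general point $(\xi,\eta)$ of $Z(v)$, the differential $u\,dv^T$ of $\adj|_L$ is
nonzero, and hence $dP\neq0$ because $\eta$ is general. Thus the hypersurface ring
$R=S/(P)$ is regular in codimension one, so it is normal.

The complement of $L^\circ$ in $L$ has codimension $2$. So $H^\circ$ has trivial
class group and only constant units. The only prime divisor of $H$ that misses
$H^\circ$ is $Z(v)$. It follows that the class group of $R$ is infinite cyclic,
generated by the class of $\fp=J/(P)$. The ideal $\fp'$ obtained from $M'$ is also
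a generator. Hence $\fp'$ is isomorphic to $\fp$ or to $\Hom_R(\fp,R)$. The
isomorphism can be taken homogeneous, since the homomorphisms between the two
modules form a graded free $R$-module of rank one.

We exclude the second case. Up to a shift of degrees, $\Hom_R(\fp,R)$ is
$\Ext^1_S(\fp,S)$. The sequence $0\to S(-n)\to J\to\fp\to0$ and the equality
$\Hom_S(J,S)=S$ give
\[ 0\to R(n)\to\Ext^1_S(\fp,S)\to\Ext^1_S(J,S)\to0. \]
By~\eqref{eq:res}, the last module lives in degrees at least $-b-1>-n$. So the
lowest graded piece of $\Hom_R(\fp,R)$ has dimension $1$, whereas that of $\fp'$
has dimension $n$.

Thus $\fp'\cong\fp$ up to a shift. By~\eqref{eq:res} and $b+1<n$, the entries of
$v$ are a basis of the lowest piece $\fp_b$, and the columns of $M$ are a basis of
the kernel of $\fp_b\otimes V\to\fp_{b+1}$. The same description holds for $M'$,
so the two matrices differ by changes of these bases.
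\end{proof}

A \emph{good family} is a closed irreducible $G$-stable subset $\cB\subset E$ whose
general element $M$ is good and satisfies $\dim T_M\geq n^4-\dim\cB$. Equality then
holds, because $\det$ vanishes on $\cB$.

\begin{lemma}\label{lem:criterion}
If $\cB$ is a good family, then $D(\cB)$ is an irreducible component of
$\partial\Omega(\dt_n)$, and $\bC(D(\cB))^{\GL(W)}\cong\bC(\cB)^G$. Distinct good
families give distinct components.
\end{lemma}

\begin{proof}
Let $\cB^\circ\subset\cB$ be a dense $G$-stable open set of good matrices on which
$\dim M(W)$ and $\dim T_M$ are constant. The spaces $T_M$ form a vector bundle over
$\cB^\circ$ of total dimension $n^4$. The points $(M,P)$ that come from good pairs
form a dense open subset $\Gamma$ of it, and $\Gamma$ dominates $D(\cB)$.

If $(M,N)$ is a good pair, then $(gMh,\,gNh/\det(gh))$ is a good pair with the same
form. By Lemma~\ref{lem:torelli}, the nonempty fibres of $\Gamma\to D(\cB)$ are
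therefore orbits of $\GL_n\times\GL_n$. Suppose $gMh=M$. Then $v^TgM=0$, so $v^Tg$
is a scalar multiple of $v^T$. By~\eqref{eq:res}, the entries of $v$ are linearly
independent over $\bC$, and so are the columns of $M$. Hence $g$ is scalar and
$h=g^{-1}$. The fibres thus have dimension $2n^2-1$, and
\[ \dim D(\cB)=n^4-2n^2+1. \]
The stabilizer of $\dt_n$ has dimension $2n^2-2$ (Dieudonné 1949), so this number
is $\dim\Omega(\dt_n)-1$. Being $\GL(W)$-stable, $D(\cB)$ misses the orbit, and so
it is a component of the boundary.

If $D(\cB)=D(\cB')$, then for general $(M,P)\in\Gamma$ the form $P$ also comes from
a good pair over $\cB'$. Lemma~\ref{lem:torelli} gives $M\in\cB'$. So
$\cB\subset\cB'$, and $\cB=\cB'$ by symmetry.

Finally, let $(M,P)$ and $(M',P')$ lie in $\Gamma$. By~\eqref{eq:PL} and
Lemma~\ref{lem:torelli}, $M$ and $M'$ are equivalent if and only if
$\Omega(P)=\Omega(P')$. In characteristic zero, a rational function that is
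constant on the general fibres of a dominant map descends along that map. So the
two fields of invariants pull back to the same subfield of $\bC(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
For $n=2$, the boundary is the orbit closure of a quadric of rank $3$. The case
$n=3$ is the theorem of Hüttenhain and Lairez (2016), and the case $n=4$ is
Theorem~\ref{thm:four}.

Let $n\geq5$ and let $M=K(x,\omega)$ be general, with $\adj M=xv^T$. Then $Z(x)$ has
codimension $n$. By Bertini's theorem $C_\omega$ is irreducible, since its
dimension $n-4$ is positive. Outside $Z(x)$, the set $Z(v)$ is the preimage under
$x$ of the union of the planes of $C_\omega$. So it is nonempty and irreducible.

Where $x_j\neq0$, the entries of $v$ are, up to units, the maximal minors of the
matrix obtained by deleting column $j$ of $M$. At a fixed such point, the entries
of this $n\times(n-1)$ matrix are independent linear functions of $\omega$. The
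maximal minors of a generic $n\times(n-1)$ matrix generate a prime ideal of
codimension $2$. So $v$ defines a reduced scheme of pure codimension $2$ in the
space of pairs $(w,\omega)$ with $x(w)\neq0$. In characteristic zero, the same is
true of its fibre over a general $\omega$. Hence $M$ is good, and $\cK_n$ is a good
family by Lemma~\ref{lem:pare}.

The equivalence class of $M$ determines the span of the $\omega_i$ up to the action
of $\mathrm{PGL}_n$. So $\bC(\cK_n)^G$ contains the $\mathrm{PGL}_n$-invariant
rational functions on $\Gr(n,\binom n2)$, and its transcendence degree is at least
\[ n\left(\tbinom n2-n\right)-(n^2-1)=\tfrac12n^2(n-5)+1. \]
Lemma~\ref{lem:criterion} shows that $D(\cK_n)$ is the required component.
\end{proof}

\section{There are many components}\label{sec:many}

We now build good families from arrangements of subspaces. Let $A$ be a vector
space, $Y$ a smooth irreducible variety, and $A_1,\dots,A_m$ subbundles of
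$Y\times A$, with $m\geq2$. We use the same letters for their fibres at a point
$y\in Y$. Given a vector space $V\supset A$, a tuple of linear maps
$\alpha_i:A_i\to V/A_i$ is a first-order deformation of these subspaces. We call it
\emph{compatible} if
\[ \alpha_i(a)\equiv\alpha_j(a)\pmod{A_i+A_j}
\qquad\text{for all $i,j$ and all $a\in A_i\cap A_j$}. \]
The arrangement is \emph{admissible} if the following two conditions hold.
\begin{enumerate}[(i)]
\item The numbers $a_{ij}=\dim A_i\cap A_j$ do not depend on $y$, and the graph
joining $i\neq j$ when $a_{ij}\geq4$ is connected.
\item For all $y$ and $V$, each compatible tuple is the sum of a tuple induced by a
linear map $A\to V$ and of the derivative of $(A_i)$ along a tangent vector to $Y$.
\end{enumerate}

Fix an admissible arrangement and vector spaces $B_i$ of dimensions $b_i\geq4$. Put
$B=\bigoplus B_i$ and $a_i=\dim A_i$, and let
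\[ k=\sum_ia_ib_i,\qquad
s=\sum_i\left(\tbinom{a_i}2b_i+a_i\tbinom{b_i}2\right)+\sum_{i<j}a_{ij}b_ib_j. \]
Note that $s>k$. Take any $n\geq\max(s+3,\dim A+\dim B)$ and identify $V=S_1$ with
$A\oplus B\oplus C$ for some space $C$. Define
\[ U=U_y=\bigoplus_iA_iB_i\subset S_2,\qquad I=(U)\subset S. \]
Then $\dim U=k$. The \emph{linear syzygies} of $U$ form the kernel of
$V\otimes U\to S_3$. Separating the degrees in $A$, in each $B_i$ and in $C$, we see
that this kernel has dimension $s$ and is spanned by the elements
\begin{align}
b'\otimes ab-b\otimes ab'&\qquad(a\in A_i\cap A_j,\ b\in B_i,\ b'\in B_j),
\label{eq:syzb}\\
a'\otimes ab-a\otimes a'b&\qquad(a,a'\in A_i,\ b\in B_i),\label{eq:syza}
\end{align}
where $i=j$ is allowed in~\eqref{eq:syzb}.

\begin{lemma}\label{lem:hom}
Let $\phi:U\to S_2$ be a linear map such that $\sum l_r\phi(u_r)\in I$ for every
linear syzygy $\sum l_r\otimes u_r$. Then there are a compatible tuple $(\alpha_i)$
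and a linear map $\beta:B\to V$ such that
\[ \phi(ab)\equiv\alpha_i(a)b+a\beta(b)\pmod U\qquad(a\in A_i,\ b\in B_i). \]
\end{lemma}

\begin{proof}
Choose bases of the $B_j$ and of $C$. Write elements of $S$ as $\sum f_\nu\nu$,
where $\nu$ runs over the monomials in these bases and $f_\nu\in\Sym A$. Let
$A_\nu$ be the sum of those $A_j$ for which $\nu$ involves a variable of $B_j$. Then
\begin{equation}\label{eq:member}
\textstyle\sum f_\nu\nu\in I\iff f_\nu\in(A_\nu)\text{ for all }\nu.
\end{equation}

Fix $i$. The ideal $I+(A_i)$ has generators that do not involve $B_i$. So
$S/(I+(A_i))$ is a polynomial ring in the variables of $B_i$ over a subring. In it,
\eqref{eq:syzb} gives $b'\phi(ab)=b\phi(ab')$ for $a\in A_i$ and $b,b'\in B_i$.
Hence $\phi(ab)=\alpha_i(a)b$ in this ring, for a unique $\alpha_i(a)\in V/A_i$. Lift
$\alpha_i$ to a linear map into $V$. Then
$\phi(ab)\equiv\alpha_i(a)b+\chi(a,b)$ modulo $U$, where $\chi$ is bilinear with
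values in $A_iV$.

Fix a basis vector $b$ of $B_i$. Write $\chi(a,b)=\chi_1(a)+\sum_z\chi_z(a)z$, where
$z$ runs over the basis of $B\oplus C$, $\chi_1(a)\in\Sym^2A$ and
$\chi_z(a)\in A_i$. By~\eqref{eq:syza}, $a'\chi(a,b)-a\chi(a',b)\in I$. So
\eqref{eq:member} gives
\[ a'\chi_1(a)=a\chi_1(a')\ \text{ in }\Sym A,\qquad
a'\chi_z(a)=a\chi_z(a')\ \text{ in }\Sym(A/A_z). \]
The first identity gives $\chi_1(a)=a\,l$ for a fixed $l\in A$, since $a_i\geq2$. The
second gives $\chi_z(a)\equiv c_za$ modulo $A_z$, for a constant $c_z$. This is
trivial if $A_i\subset A_z$. Otherwise, $\chi_z$ acts on the image of $A_i$ in
$A/A_z$ as multiplication by a rational function. This endomorphism has an
eigenvector, so the function is constant. With $\beta(b)=l+\sum c_zz$, we get
$\chi(a,b)\equiv a\beta(b)$ modulo $U$.

Finally, \eqref{eq:syzb} with $i\neq j$ now reads
$(\alpha_i(a)-\alpha_j(a))bb'\in I$. By~\eqref{eq:member}, the tuple $(\alpha_i)$ is
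compatible.
\end{proof}

Let $\cF$ be the smooth irreducible variety of triples $(y,\gamma,u)$, where
$y\in Y$, $\gamma\in\GL(V)$, and $u$ is a vector of $n$ quadrics that span
$\gamma U_y$. The linear map $M\mapsto Mu$ on $E$ has constant rank along $\cF$,
because $s$ is constant. So its kernels form a vector bundle $\tilde\cB$ over $\cF$.
Let $\cB$ be the closure of the image of $\tilde\cB$ in $E$. It is irreducible and
$G$-stable, and it consists of singular matrices.

The group $G$ takes a general point of $\tilde\cB$ to one where
\begin{equation}\label{eq:normal}
\gamma=1,\qquad u=(u_1,\dots,u_k,0,\dots,0)^T,\qquad M=(M_1\mid M_2).
\end{equation}
Here $M_1$ has $k$ columns, its first $s$ rows are a basis of the linear syzygies,
and its other rows are zero. The $n(n-k)$ entries of $M_2$ are linearly independent
modulo $A\oplus B$; there is room for them because $\dim(A\oplus B)\leq n$. The
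equivalence class of such a matrix depends only on $y$.

\begin{lemma}\label{lem:arr}
The variety $\cB$ is a good family. The equivalence class of the
matrix~\eqref{eq:normal} determines $U_y$ up to $\GL(V)$.
\end{lemma}

\begin{proof}
Let $M$ be as in~\eqref{eq:normal}. Let $\Delta\subset W$ be the union of the zero
sets of the spaces $B_i$ and of the spaces $A_i\cap A_j$ with $a_{ij}\geq4$. It has
codimension at least $4$ and contains $Z(u)$. Let $w\notin\Delta$, and view a vector
in the kernel of $M_1(w)$ as a linear form on $U$. By~\eqref{eq:syza}, and
by~\eqref{eq:syzb} with $i=j$, its restriction to $A_iB_i$ is $c_i$ times evaluation
at $w$, for some scalar $c_i$. By~\eqref{eq:syzb} and (i), all the $c_i$ are equal.
So $M_1(w)$ has rank $k-1$.

Locally outside $\Delta$, we can therefore reduce $M_1$ to $\diag(I_{k-1},0)$ by
row and column operations that depend only on the variables in $A\oplus B$. The
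ideal of $(n-1)$-minors of $M$ becomes the ideal of maximal minors of an
$(n-k+1)\times(n-k)$ matrix of independent further coordinates. So $M$ has rank
$n-1$, and $\adj M=uv^T$ with $v$ polynomial of degree $n-3$, because the entries of
$u$ are coprime. Outside $\Delta$, the scheme defined by $v$ is a locally trivial
fibration over a smooth irreducible base, with a generic determinantal variety of
codimension $2$ as fibre. Hence $M$ is good. Its kernel is generated by $u$, which
proves the second claim.

It remains to bound $\dim T_M$. Suppose $\Tr(\adj(M)N)=0$. By
Lemma~\ref{lem:exact}, $Nu+Mu'=0$ for a vector $u'$ of quadrics, so $Mu'\equiv0$
modulo $I$. The last three rows of $M_1$ are zero. So the last three rows of $M_2$
annihilate $(u'_{k+1},\dots,u'_n)^T$ over $S/I$, which is a polynomial ring in the
entries of these rows over a graded $\bC$-algebra. The kernel of a generic matrix
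with three rows is generated by the Cramer relations, which have degree $3$
(Eisenbud 1995, \S A2.6). Hence $u'_j\in U$ for $j>k$.

It follows that $\phi:u_j\mapsto u'_j$, for $j\leq k$, satisfies the hypothesis of
Lemma~\ref{lem:hom}. By that lemma and (ii), there is a tangent vector
$(\dot y,\dot\gamma)$ to $Y\times\GL(V)$ along which the derivative of $\gamma U_y$
is the class of $\phi$ in $\Hom(U,S_2/U)$; one takes $\dot\gamma=\beta$ on $B$. Since
$u'_j\equiv\phi(u_j)$ modulo $U$ for all $j\leq n$, the vector
$(\dot y,\dot\gamma,u')$ is tangent to $\cF$. The equation $Nu+Mu'=0$ then says that
$(\dot y,\dot\gamma,u',N)$ is tangent to $\tilde\cB$.

Thus every such $N$ lies in the image of the differential of $\tilde\cB\to E$ at our
point. As $\tilde\cB$ is smooth, this image has dimension at most $\dim\cB$. So
$\dim T_M\geq n^4-\dim\cB$.
\end{proof}

To recover the arrangement from $U$, we use the spaces
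$(U:f)=\{g\in V\mid fg\in U\}$ for nonzero $f\in V$. If $0\neq fg\in U$, then one
factor lies in $A$ and the other in $B$, by multihomogeneity. Hence
\begin{equation}\label{eq:colon}
(U:f)=\begin{cases}
\bigoplus_{i\,:\,f\in A_i}B_i&\text{if }f\in A,\\
\bigcap_{i\,:\,f_i\neq0}A_i&\text{if }f=\sum f_i\text{ with }f_i\in B_i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:many}(a)]
Take a connected simple $3$-regular graph on $m$ vertices. Attach a space $A_e$ of
dimension $4$ to each edge $e$. Put $A=\bigoplus_eA_e$ and
$A_i=\bigoplus_{e\ni i}A_e$, and let $Y$ be a point. Condition (i) is clear. For a
compatible tuple and an edge $e=\{i,j\}$, the restrictions of $\alpha_i$ and
$\alpha_j$ to $A_e=A_i\cap A_j$ have a common lift $A_e\to V$. These lifts together
give a map $A\to V$ inducing the tuple, which proves (ii).

With all $b_i=4$ we have $s=(264+72+96)m=432m$ and $\dim A+\dim B=10m$. So for
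$n\geq432m+3$, Lemmas~\ref{lem:criterion} and~\ref{lem:arr} attach a component to
the graph. The component determines $\cB$, hence the dense $G$-orbit in $\cB$, hence
$U$ up to $\GL(V)$. By~\eqref{eq:colon}, the $A_i$ are exactly the spaces $(U:f)$ of
dimension $12$, and two of them meet nontrivially exactly when the vertices are
adjacent. So non-isomorphic graphs give distinct components.

Let $h=\lfloor(n-3)/864\rfloor\geq3$ and $m=2h$. Each permutation of $h$ letters
gives such a graph, made of two $h$-cycles joined by a perfect matching. The
permutation is determined by the abstract graph together with two paths of $h$
vertices, and there are at most $(2h\cdot3^{h-1})^2\leq h^29^h$ such pairs of paths.
The number of components is therefore at least
\[ \frac{h!}{h^29^h}=n^{(1/864-o(1))n}.\qedhere \]
\end{proof}

For part (b) we encode equations by points and lines, following von Staudt. This
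is the device behind the universality theorems of Mnëv (1988) and Vakil (2006).

\begin{proof}[Proof of Theorem~\ref{thm:many}(b)]
The variety $Y$ is birational to a hypersurface in some $\bC^d$ defined over
$\Qbar$. The union of the Galois conjugates of this hypersurface is defined by a
squarefree polynomial $\psi\in\mathbb Z[y_1,\dots,y_d]$. So we may assume that $Y$
is an irreducible open subset of $\{\psi=0\}$ on which $d\psi\neq0$. Write
$\psi=\psi_+-\psi_-$, where $\psi_\pm$ have nonnegative integer coefficients.

In the projective completion of $\bC^2$, start from the frame consisting of $(0,0)$,
$(1,1)$ and the points at infinity of the two axes. Joins of these points give the
axes, the diagonal and the line at infinity. Using horizontal and vertical lines
and the diagonal, we can construct $(b,a)$ from $(a,0)$ and $(b,0)$, and we can
construct $(a,0)$ from $(b,a)$. Given $(a,0)$, $(b,0)$ and $(c,0)$, draw the parallel
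through $(0,c)$ to the line joining $(0,0)$ and $(1,a)$. It meets the vertical
through $(b,0)$ at $(b,ab+c)$, from which we obtain $(ab+c,0)$.

By iteration, we construct $(\psi_+(y),0)$ and $(\psi_-(y),0)$ from the frame and
the points $(y_j,0)$. Each step takes the join of two points, or the meet of two
lines, that are distinct for every $y$. So each step has a unique result also over
$\bC[\epsilon]/(\epsilon^2)$, and it is given by the same formula.

Let $A=A'\oplus\bC^3$ with $\dim A'=4$. Let $A_1,\dots,A_m$ be the list, with
repetitions allowed, made of $A'$, of $A$, and of the preimages in $A$ of all the
points and lines of $\mathbb P(A/A')$ used in the construction. These are subbundles
over $Y$. After shrinking $Y$, condition (i) holds.

We check (ii). A compatible tuple deforms the $A_i$ over
$\bC[\epsilon]/(\epsilon^2)$ and preserves all inclusions and equalities among them.
The group $\GL(V)$ acts transitively on flags of type $(4,7)$ equipped with a
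projective frame in the quotient. So after subtracting a tuple induced by a linear
map, we may assume that $A'$, $A$ and the frame do not move. The initial points stay
on the horizontal axis and become $(y_j+\epsilon\dot y_j,0)$. They determine the rest
of the deformation. The two final points still coincide, so
$\psi(y+\epsilon\dot y)=0$. Hence $\dot y$ is tangent to $Y$, which proves (ii).

Take $b_i=2^{i+2}$. For all large $n$, Lemma~\ref{lem:arr} gives a good family
$\cB$. By~\eqref{eq:colon} and $\dim A=7$, a nonzero $f\in V$ lies in $A_i$ if and
only if $2^{i+2}$ occurs in the binary expansion of $\dim(U:f)$. So an element of
$\GL(V)$ that takes $U_y$ to $U_{y'}$ takes each $A_i$ at $y$ to the same $A_i$ at
$y'$. It induces an automorphism of $\mathbb P(A/A')$ that fixes the frame, and
therefore $y=y'$.

Thus two general points of $\tilde\cB$ give equivalent matrices if and only if they
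lie over the same point of $Y$. As at the end of the proof of
Lemma~\ref{lem:criterion}, this gives $\bC(\cB)^G\cong\bC(Y)$. By that lemma, $Y$ is
an orbit space of the component $D(\cB)$.
\end{proof}

\section*{References}
\begingroup\small\raggedright
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=2pt}
\item M.~D.~Atkinson (1983). Primitive spaces of matrices of bounded rank II.
\emph{J. Austral. Math. Soc. Ser. A} 34.
\item D.~A.~Buchsbaum and D.~Eisenbud (1973). What makes a complex exact?
\emph{J. Algebra} 25.
\item P.~Bürgisser, J.~M.~Landsberg, L.~Manivel and J.~Weyman (2011). An overview
of mathematical issues arising in the geometric complexity theory approach to
VP $\neq$ VNP. \emph{SIAM J. Comput.} 40. Numbering as in arXiv:0907.2850.
\item S.~Chen (2016). \emph{Geometry in algorithms and complexity: holographic
algorithms and Valiant's conjecture}. Bachelor's thesis, Harvard University.
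\item J.~Dieudonné (1949). Sur une généralisation du groupe orthogonal à quatre
variables. \emph{Arch. Math.} 1.
\item J.~Draisma (2006). Small maximal spaces of non-invertible matrices.
\emph{Bull. London Math. Soc.} 38.
\item D.~Eisenbud (1995). \emph{Commutative algebra with a view toward algebraic
geometry}. Springer.
\item D.~Eisenbud and J.~Harris (1988). Vector spaces of matrices of low rank.
\emph{Adv. Math.} 70.
\item P.~Fillmore, C.~Laurie and H.~Radjavi (1985). On matrix spaces with zero
determinant. \emph{Linear and Multilinear Algebra} 18.
\item J.~Hüttenhain (2017). \emph{Geometric complexity theory and orbit closures of
homogeneous forms}. PhD thesis, Technische Universität Berlin.
\item J.~Hüttenhain and P.~Lairez (2016). The boundary of the orbit of the 3 by 3
determinant polynomial. \emph{C. R. Math. Acad. Sci. Paris} 354. arXiv:1512.02437.
\item J.~M.~Landsberg (2015). Geometric complexity theory: an introduction for
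geometers. \emph{Ann. Univ. Ferrara} 61. arXiv:1305.7387.
\item J.~M.~Landsberg, L.~Manivel and N.~Ressayre (2013). Hypersurfaces with
degenerate duals and the geometric complexity theory program.
\emph{Comment. Math. Helv.} 88.
\item N.~E.~Mnëv (1988). The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties. In \emph{Topology and
geometry: Rohlin seminar}, Lecture Notes in Math. 1346.
\item K.~D.~Mulmuley and M.~Sohoni (2001). Geometric complexity theory I.
\emph{SIAM J. Comput.} 31.
\item K.~Sheshadri (2026). Determinant boundaries and gaps in determinantal
complexity. arXiv:2611.03554.
\item R.~Vakil (2006). Murphy's law in algebraic geometry: badly-behaved deformation
spaces. \emph{Invent. Math.} 164.
\end{list}
\endgroup

\end{document}
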